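# Paramagnetism down to zero temperature in the four dimensional ±J Ising spin glass in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the four dimensional (4D) ±J Ising spin glass in a uniform field $h\ge4$ has no phase transition at any temperature. Correlations decay exponentially and the spin-glass susceptibility is bounded, uniformly in the size and down to $T=0$. The classical criteria cannot go below the saturation field $h=8$. For weaker fields we obtain an explicit bound on the critical temperature, which gives $T_c(h)\le1.9$ for $h\ge1.1$. In both regions the overlap distribution $P(q)$ is asymptotically Gaussian for $T>0$, and we bound the decay of its skewness and kurtosis.

---

Whether a spin glass can order in a magnetic field is one of the oldest questions of the subject [1]. In mean-field theory it does, below the de Almeida-Thouless (AT) line [2], and the position of this line is now a theorem [3]. In the droplet picture [4] every nonzero field destroys the ordered phase of a short-range system.

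For the 4D ±J model the available information comes mostly from simulations. Picco and Ritort [5] measured the first four moments of $P(q)$ at $h=0.4$ for sizes $L\le9$. They found a cusp in the spin-glass susceptibility, and a skewness and kurtosis which decrease with the size above $T\simeq1.5$. They concluded that a transition, if there is one, lies below that temperature. Later the Janus collaboration [6] reported a transition at $T_c=0.906(40)$ for $h=0.3$, to be compared with $T_c=2.002(10)$ at $h=0$. These estimates rest on extrapolation in the size and concern weak fields. They do not tell us rigorously where a transition line has to end.

Exact results are scarce. The classical criteria for a paramagnetic phase [7,8] depend only on the moduli of the couplings. They therefore apply also to the pure antiferromagnet, which orders at low temperature for every $h<8$ [7], and near $T\simeq6.7$ in a weak field. Expansions designed for random systems [9] require high temperature or a field which dominates the couplings at most sites. Recently Franz, Parisi and Ricci-Tersenghi [10] proved a transition in a field for long-range chains. They also proved that the overlap concentrates at high temperature, and in fields above a threshold of order $1/T$. Aronow, Lopatto, Marinari and Parisi [11] showed that the AT condition governs local overlaps when the dimension tends to infinity. Both works need Gaussian couplings and a centered Gaussian field. We know of no published result which excludes a low temperature transition of the 4D ±J model at any uniform field $h<8$.

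Here we exclude it for all $h\ge4$, and we control the observables of Ref. [5] for every size. We expand the influence of a spin along self-avoiding walks, an idea due to Fisher [12] for ferromagnets and developed for general two-state systems by Weitz and by Sinclair, Srivastava and Yin [13]. At each step of the walk we average over the signs of the couplings. This reduces the problem to a weighted isoperimetric inequality on a cube with 128 vertices, which we prove by hand.

*The model and the freezing procedure.* The Hamiltonian is

$$H=-\sum_{(x,y)}J_{xy}\sigma_x\sigma_y-h\sum_x\sigma_x ,\qquad \sigma_x=\pm1,\quad h\ge0. \tag{1}$$

The lattice is hypercubic and periodic, with $N=L^4$ sites, $L\ge5$, and graph distance $d$. The couplings are independent and equal to $\pm1$ with probability $1/2$. Brackets denote the Gibbs average at $\beta=1/T$ and an overline denotes the disorder average. We work at finite $\beta$. Statements at $T=0$ refer to the limit $\beta\to\infty$ at fixed $L$, which preserves any bound uniform in $\beta$.

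To freeze a set $D$ of sites means to condition on $\sigma_x=+1$ for all $x\in D$. We write $\langle\cdot\rangle_D$ for the resulting average. Let $O$ be a function of the spins in a set $S$ disjoint from $D$, with $|O|\le1$. For $x\notin D\cup S$, let $O_\pm$ be its average under the further condition $\sigma_x=\pm1$. The influence of $x$ is $I_D(x)=(O_+-O_-)/2$, and

$$\langle O\rangle_D=\tfrac12(O_++O_-)+\langle\sigma_x\rangle_D\,I_D(x). \tag{2}$$

For a bond $e$ we define $\nabla_ef=\frac12\left(f|_{J_e=1}-f|_{J_e=-1}\right)$.

Suppose that $e$ joins $x$ to a site of $D$. Collect the other seven couplings of $x$ in a vector $J\in\Omega=\{-1,1\}^7$, and fix all couplings which do not touch $x$. Let $\mathcal Z(J)$ and $G(J)$ be the partition function and the average of $O$ with $D\cup\{x\}$ frozen. We omit from $\mathcal Z$ the factor $e^{\beta(h+J_e)}$, so that neither function depends on $J_e$. For the remaining spins, reversing $\sigma_x$ is the same as reversing $J$. Hence

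$$I_D(x)=\frac{G(J)-G(-J)}2,\qquad \langle\sigma_x\rangle_D=\tanh\beta\big(h+J_e+u(J)\big),\qquad u(J)=\frac1{2\beta}\log\frac{\mathcal Z(J)}{\mathcal Z(-J)}. \tag{3}$$

The cavity field $u$ is odd, and it changes by at most 2 when one coupling is reversed. We call any function on $\Omega$ with these two properties *admissible*. From (2) and (3),

$$\nabla_e\langle O\rangle_D=w(h+u)\,I_D(x),\qquad w(v)=\frac{\tanh\beta(v+1)-\tanh\beta(v-1)}2=\frac{\sinh2\beta}{\cosh2\beta+\cosh2\beta v}. \tag{4}$$

The function $w$ is even and decreases for $v\ge0$.

Let $\mathrm{Av}$ be the uniform average on a cube. On a cube of any dimension, an odd function $F$ satisfies

$$\mathrm{Av}|F|^p\le\sum_i\mathrm{Av}|\nabla_iF|^p,\qquad p=1,2. \tag{5}$$

For $p=1$ this follows by going from $J$ to $-J$ one coordinate at a time. For $p=2$ it follows by expanding $F$ in products of the $J_i$, since there is no constant term. We define the *transmission factor* $K_p(\beta,h)$ as the smallest constant such that

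$$\mathrm{Av}\,|w(h+u)F|^p\le K_p\sum_{i=1}^7\mathrm{Av}|\nabla_iF|^p \tag{6}$$

for all admissible $u$ and all odd $F$ on $\Omega$.

Apply (6) to $F=I_D(x)$. Since $\nabla_iF(J)=\frac12[(\nabla_iG)(J)+(\nabla_iG)(-J)]$, convexity gives $\mathrm{Av}|\nabla_iF|^p\le\mathrm{Av}|\nabla_iG|^p$. Averaging over the other couplings, we find

$$\overline{|\nabla_e\langle O\rangle_D|^p}\le K_p\sum_{e'\ni x,\ e'\ne e}\overline{|\nabla_{e'}\langle O\rangle_{D\cup\{x\}}|^p}. \tag{7}$$

A term on the right vanishes if the other end of $e'$ is frozen. It is at most 1 if that end belongs to $S$. Otherwise (7) can be applied to it again. Each visited site becomes frozen, so the iteration generates self-avoiding walks.

For an arbitrary $x\notin D\cup S$, the influence $I_D(x)$ is the odd part of $\langle O\rangle_{D\cup\{x\}}$ in all eight couplings of $x$. Using (5) for the first step and (7) for the others, we obtain

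$$\overline{|I_D(x)|^p}\le\sum_{n\ge d(x,S)}c_nK_p^{\,n-1}. \tag{8}$$

Here $c_n$ is the number of $n$-step self-avoiding walks from a point of $\mathbb Z^4$. It bounds the number on the periodic lattice, because walks there lift to $\mathbb Z^4$. The connective constant $\mu=\lim c_n^{1/n}$ is rigorously known to satisfy $\mu<6.82$ [14], and $6.82\times0.146<1$. There are therefore absolute constants $C,\alpha>0$ such that

$$\min(K_1,K_2)\le0.146\quad\Longrightarrow\quad\overline{|I_D(x)|}\le Ce^{-\alpha d(x,S)}. \tag{9}$$

Before drawing the consequences of (9) we have to find where its hypothesis holds.

*Transmission through a spin in a field.* Let $\mathcal R$ be the union of the two regions

$$\text{(A)}\quad h\ge4,\ \ T\ge0;\qquad\qquad\text{(B)}\quad T\ge1.9,\ \ \tanh\frac{h+1}T-\tanh\frac{h-1}T\le\sqrt{\frac7{12}}. \tag{10}$$

We show that at every point of $\mathcal R$ with $T>0$,

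$$\min(K_1,K_2)\le\frac7{48}=0.14583\ldots \tag{11}$$

We begin with region (B), whose second condition reads $w(h)^2\le7/48$. In (6) the function $F^2$ is even and $u$ is odd. Symmetrizing under $J\to-J$ and using (5) gives

$$K_2\le\kappa(h)=\sup_{r\ge0}\tfrac12\left[w(h+r)^2+w(h-r)^2\right]. \tag{12}$$

If $0\le h_0\le h$ then $\kappa(h)\le\kappa(h_0)$, as one sees by replacing $r$ with $\min(r,h_0)$. Take for $h_0$ the smallest nonnegative field with $w(h_0)^2\le7/48$, and put

$$c=\cosh2\beta,\qquad a=\cosh2\beta h_0=\max\left(1,\sqrt{48/7}\,\sinh2\beta-c\right).$$

For $T\ge1.9$ we have $a(2a-c)\le3$ and $ac\le4$. This is clear when $a=1$. When $a>1$, the quantities $a$, $c$ and $2a-c$ are positive and increase with $\beta$. It is then enough to check $T=1.9$, where $a<1.688$ and $1.607<c<1.608$.

With $b=a+c$ and $z=\cosh2\beta r-1\ge0$, formula (4) gives

$$\frac{w(h_0+r)^2+w(h_0-r)^2}{2w(h_0)^2}=\frac{b^2+2(2a^2+ac-1)z+(2a^2-1)z^2}{b^{-2}\left[b^2+2(ac+1)z+z^2\right]^2}.$$

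The numerator is at most $b^2+4(ac+1)z+6z^2$. The denominator is at least this quantity, because $b\le ac+1$. Thus $\kappa(h_0)=w(h_0)^2$, and (11) holds in (B).

In particular (B) contains all points with $h\ge1.1$ and $T\ge1.9$. Indeed $w(1.1)$ increases with $\beta$ in this range and is less than $0.376$ at $T=1.9$. In region (A) we may therefore assume $\beta\ge1/2$. The bound (12) is of no use at low temperature, and we turn to $K_1$.

We first make the standard reduction to level sets. For $A\subset\Omega$ with $A\cap(-A)=\emptyset$, let $m=|A|\le64$, let $|\partial A|$ be the number of edges of the cube leaving $A$, and put

$$W(A)=\sum_{J\in A\cup(-A)}w(h+u(J)).$$

For odd $F$ the sets $A_\lambda=\{F>\lambda\}$, $\lambda>0$, are of this type, and

$$\mathrm{Av}\,|w(h+u)F|=\frac1{128}\int_0^\infty W(A_\lambda)\,d\lambda,\qquad\sum_i\mathrm{Av}|\nabla_iF|=\frac2{128}\int_0^\infty|\partial A_\lambda|\,d\lambda .$$

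Hence $K_1\le7/48$ follows once we prove

$$W(A)\le\tfrac7{24}\,|\partial A|\qquad(h\ge4,\ \beta\ge1/2). \tag{13}$$

We use three classical theorems on the cube, with Hamming distance $d_H$.

(a) Kleitman [15]: in the $n$-cube, a set of diameter at most $2k<n$ has at most $\sum_{j\le k}\binom nj$ points. A set of diameter at most $2k+1<n$ has at most $2\sum_{j\le k}\binom{n-1}j$ points. In $\Omega$, diameters 4 and 5 allow 29 and 44 points.

(b) Harper [16]: identify the vertices with subsets of $\{1,\dots,n\}$, ordered by size and then lexicographically. Among sets of a given cardinality, the initial segment has the smallest neighborhood of each radius. In $\Omega$ the segments of 9, 10 and 11 points are obtained by adding $\{1,2\}$, $\{1,3\}$, $\{1,4\}$ in turn to the ball of radius one. Their neighborhoods of radius 3 consist of the 99 subsets of size at most four and of 10, 14 and 15 subsets of size five. They have 109, 113 and 114 points.

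(c) The edge isoperimetric theorem [17]: a set of $m$ points in the $n$-cube satisfies $|\partial A|\ge\theta(m)=\sum_{j=0}^{m-1}(n-2\nu_j)\ge m(n-\log_2m)$, where $\nu_j$ is the sum of the binary digits of $j$. For $n=7$ the values are

| $m$ | $\theta(m)$ |
|---|---|
| 1 to 8 | 7, 12, 17, 20, 25, 28, 31, 32 |
| 9 to 16 | 37, 40, 43, 44, 47, 48, 49, 48 |
| 17 to 24 | 53, 56, 59, 60, 63, 64, 65, 64 |
| 25 to 32 | 67, 68, 69, 68, 69, 68, 67, 64 |

Moreover $\theta(m)\ge64$ for $32\le m\le64$, by concavity of $m(7-\log_2m)$.

The first two theorems limit how often the cavity field can cancel the applied field. Let $U(r)=\{J:u(J)<-r\}$. If $J\in U(r)$ and $J'\in U(r')$, then $u(-J')-u(J)>r+r'$, and so

$$7-d_H(J,J')=d_H(J,-J')>\frac{r+r'}2 .$$

By (a), $|U(2)|\le29$ and $|U(1)|\le44$. For $0\le s\le1$, the set $-U(3-s)$ avoids the neighborhood of radius 3 of $U(3+s)$. By (b), if $U(3+s)$ has 9, 10, or at least 11 points, then $U(3-s)$ has at most 19, 15, or 14 points respectively. Since $U(3+s)\subset U(3-s)$, we conclude that

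$$|U(3+s)|\le8\qquad\text{or}\qquad|U(3+s)|+|U(3-s)|\le28. \tag{14}$$

Next we write $w(v)=\int_{v-1}^{v+1}g$, where $g(t)=\frac\beta2\,\mathrm{sech}^2\beta t$ is a probability density. Let $\rho(v)=-w'(v)=g(v-1)-g(v+1)$, which is nonnegative for $v\ge0$. For $0\le s\le1$,

$$\rho(1-s)\le\rho(1+s),\qquad\rho(4-s)\ge\rho(4+s). \tag{15}$$

The first inequality says that $g(2-s)\ge g(2+s)$. The second holds because $g$ is convex where $\tanh^2\beta t\ge1/3$, and for $\beta\ge1/2$ this includes all $t\ge2$.

Let $n(r)$ be the number of points of $U(r)$ in $A\cup(-A)$. For $h\ge4$ we have $w(h+u)\le w(\max(4+u,0))$, and therefore

$$W(A)\le\int_0^\infty\rho(v)\,n(4-v)\,dv. \tag{16}$$

We abbreviate $t_k=\tanh k\beta$ and $w_k=w(k)=(t_{k+1}-t_{k-1})/2$. Since $u$ is odd, $n(r)\le m$ and $n(r)+n(-r)\le2m$ for $r\ge0$. Pairing $v=4-s$ with $v=4+s$ and using (15), the range $v\ge3$ contributes to (16) at most

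$$m(w_3-w_5)+2mw_5=m(w_3+w_5).$$

The range $v\le2$ contributes $\int_0^1\Pi(s)\,ds$, where

$$\Pi(s)=\rho(1-s)\,n(3+s)+\rho(1+s)\,n(3-s).$$

We now prove (13) in three ranges of $m$.

1) Let $m\le14$. The intervals of length 2 centered at $u+h$ and $u-h$ are disjoint, so $w(h+u)+w(h-u)\le1$ and $W(A)\le m$. The table shows that $m\le\frac7{24}\theta(m)$.

2) Let $15\le m\le21$ and $\ell=\max(m+8,28)$. By (14), $n(3+s)+n(3-s)\le\ell$, while $n(3-s)\le m$. Then (15) gives $\Pi(s)\le(\ell-m)\rho(1-s)+m\rho(1+s)$. Using $n(4-v)\le m$ for $2\le v\le3$, we get

$$W(A)\le(\ell-m)(w_0-w_1)+m(w_1+w_5)\le\ell/2,$$

because $w_0-w_1=t_1-t_2/2\le1/2$ and $w_1+w_5=(t_2-t_4+t_6)/2\le1/2$. For $m\le20$ this means $W(A)\le14$, with $|\partial A|\ge48$. For $m=21$ it means $W(A)\le14.5$, with $|\partial A|\ge63$. In both cases (13) holds.

3) Let $m\ge22$, so that $|\partial A|\ge64$. Recall that $n(3-s)\le29$. With (15), either alternative in (14) gives $\Pi(s)\le8\rho(1-s)+29\rho(1+s)$. Using $n(4-v)\le44$ for $2\le v\le3$, we get

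$$\begin{aligned}W(A)&\le8(w_0-w_1)+29(w_1-w_2)+44(w_2-w_3)+64(w_3+w_5)\\&=\tfrac12t_1+\tfrac12t_2+\tfrac{15}2t_3-22t_4+32t_6 .\end{aligned}$$

The numbers $\epsilon_k=1-t_k=2/(1+e^{2k\beta})$ satisfy $\epsilon_k\ge2\epsilon_{k+1}$ for $k\ge1$ and $\beta\ge1/2$. Hence

$$W(A)\le\tfrac{37}2+(22-4-2-15)\,\epsilon_4<18.54<\tfrac7{24}\cdot64 .$$

This proves (13) and completes the proof of (11).

*Exact results.* Let $\sigma,\tau$ be two replicas with the same couplings, and put $q_x=\sigma_x\tau_x$ and $q=\frac1N\sum_xq_x$. Square brackets denote the average over replicas and disorder, that is, over $P(q)$. As in Ref. [5], the variance, skewness and kurtosis are

$$X=[(q-[q])^2],\qquad Y=\frac{[(q-[q])^3]}{X^{3/2}},\qquad Z=\frac12\left(3-\frac{[(q-[q])^4]}{X^2}\right),$$

and $NX$ is the spin-glass susceptibility.

**Theorem.** *The following statements hold in the region $\mathcal R$ defined by (10).*

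*(i) With constants $C,\alpha>0$ independent of $L$, $T$ and $h$,*

$$\overline{|\langle\sigma_x\sigma_y\rangle-\langle\sigma_x\rangle\langle\sigma_y\rangle|}\le Ce^{-\alpha d(x,y)},\qquad NX\le C .$$

*(ii) Near every point with $T>0$, the quenched free energy per spin, $[q]$ and $NX$ converge as $L\to\infty$ to infinitely differentiable functions of $T$ and $h$.*

*(iii) At every point with $T>0$ there are $\delta,C'>0$ such that, for all $L$,*

$$NX\ge\delta,\qquad|Y|\le C'N^{-1/2},\qquad|Z|\le C'N^{-1},$$

*and $(q-[q])/\sqrt X$ converges in law to a standard Gaussian. For $4\le h\le8$ this also holds at $T=0$, and $\delta,C'$ can be taken independent of $T$ and $h$.*

The decay of correlations follows at once from (9) and (11). Indeed, with $O=\sigma_y$ the connected correlation equals $(1-\langle\sigma_x\rangle^2)I_\emptyset(x)$.

For the rest we first note that $K_p$ is continuous in $(\beta,h)$. By (5), its variation is at most the supremum over $u$ of the variation of $w(h+u)^p$. Thus (9) applies in a neighborhood of each point of $\mathcal R$ with $T>0$.

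Consider a set $S=S_1\cup S_2$ of at most $k$ sites, with $d(S_1,S_2)\ge2r$ for an integer $r\ge1$. Let $D$ be the set of sites at distance exactly $r$ from $S_1$. It has $O(kr^3)$ points, all at distance at least $r$ from $S$. We freeze them one at a time. By (2), each step changes the average of $O$ by at most twice an influence. Hence

$$\overline{|\langle O\rangle-\langle O\rangle_D|}\le Ckr^3e^{-\alpha r}. \tag{17}$$

Once $D$ is frozen, the spins on its two sides are independent, and their laws depend on disjoint sets of couplings.

Now give each bond and each site its own parameter, so that the Boltzmann weight is $\exp(\sum\beta_{xy}J_{xy}\sigma_x\sigma_y+\sum\eta_x\sigma_x)$. Let $\Gamma$ be a joint cumulant of $q_{x_1},\dots,q_{x_n}$ under $[\cdot]$, or a derivative of it in these parameters, evaluated at $\beta_{xy}=\beta$ and $\eta_x=\beta h$. Let $S$ contain the $x_j$ and the sites carrying the differentiated parameters. Then $\Gamma$ is a fixed polynomial in disorder averages of products. The factors in these products are couplings inside $S$ and Gibbs averages of products of spins in $S$, and all are bounded by 1.

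Suppose that $S$ splits as above into two nonempty parts. In the frozen system the same polynomial vanishes. Either the $x_j$ lie on both sides of $D$ and the cumulant is identically zero, or they lie on one side and the cumulant does not depend on the parameters of the other. By (17), $|\Gamma|\le\mathrm{const}\cdot r^3e^{-\alpha r}$, with a constant depending only on $n$ and on the number of derivatives. A set of $k$ sites with diameter $\Delta$ can always be split with a gap of at least $\Delta/k$. Therefore $\Gamma$ decays exponentially in the diameter of $S$.

Summing over positions, the $n$-th cumulant of $Nq$ satisfies

$$|\mathrm{cum}_n(Nq)|\le C_nN, \tag{18}$$

uniformly in $\mathcal R$. Each of its derivatives in $\beta$ and $\beta h$ obeys a bound of the same form. The case $n=2$ completes (i).

Taking $S_2$ empty in (17) shows that, for large $L$, each $\Gamma$ is within $\mathrm{const}\cdot r^3e^{-\alpha r}$ of a number independent of $L$. So $\Gamma$ converges, and by dominated convergence so does $\mathrm{cum}_n(Nq)/N$. The uniform bounds on all derivatives make the limit infinitely differentiable. The same argument applies to $\overline{\langle\sigma_x\rangle}$ and $\overline{J_{xy}\langle\sigma_x\sigma_y\rangle}$, which give the first derivatives of the quenched free energy. This proves (ii).

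In view of (18) and the method of moments, (iii) needs only the lower bound on $NX$. Choose at least $N/9$ pairwise nonadjacent sites. Condition on the couplings and on all other spins of both replicas. The remaining $q_x$ are then independent, with means at most $\tanh^2\beta(h+8)$ in modulus. Hence $NX\ge\frac19\left(1-\tanh^4\beta(h+8)\right)$.

For $4\le h\le8$, a bound uniform in $T$ comes from the degeneracy of the ground state. Take the box $\Lambda=\{0,1,2,3\}\times\{0,1,2\}^3$, which has 108 sites, and let $x,y$ be its two interior sites. With a fixed positive probability its internal couplings form the following pattern. We have $J_{xy}=-1$. The other seven couplings of $x$ sum to $-5$ if $h\le6$ and to $-7$ if $h>6$, and likewise for $y$. All other couplings inside $\Lambda$ equal $+1$.

Each site of $\Lambda\setminus\{x,y\}$ has at most four bonds leading out of that set. Since $h\ge4$, setting all these spins to $+1$ never raises the energy. The pair then has energy $\sigma_x\sigma_y-f(\sigma_x+\sigma_y)$, with $f=h-5$ or $f=h-7$, so that $|f|\le1$. Both $(+,-)$ and $(-,+)$ minimize it. Whatever the spins outside $\Lambda$, each of the two resulting configurations of the box therefore has conditional probability at least $2^{-108}$, at every temperature.

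It follows that $\sum_{x'\in\Lambda}q_{x'}$ takes each of the values 108 and 104 with conditional probability at least $2^{-216}$. We can place $\lfloor L/5\rfloor^4$ such boxes with no bond between them. Given the couplings and the exterior spins their overlaps are independent, so $NX$ is bounded below by an absolute constant. The theorem is proved.

The method also applies in three dimensions, where it gives (i) and (ii) for all $h\ge3$ and all temperatures. There $\Omega$ is the 5-cube and $\mu<4.75$ [14], so a transmission factor below $0.202$ suffices. For $\beta\le2/3$, (12) gives $K_2\le(w_0^2+w_3^2)/2<0.202$, because $4w_3\le2(w_1+w_3)\le1$. For $\beta\ge2/3$, (a) gives $|U(1)|\le10$. By (b), $|U(2+s)|+|U(2-s)|\le12$, since the initial segments of 3 and 4 points have neighborhoods of radius 2 with 25 and 26 points. Also $\rho$ decreases for $v\ge2$. The argument following (16), with 3 in place of 4, now yields

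$$W(A)\le2(w_0-w_1)+10(w_1-w_2)+16(w_2+w_4)\le6+\epsilon_1<6.42 .$$

By (c), $|\partial A|\ge16$ for $6\le m\le16$, while $|\partial A|\ge3m\ge3W(A)$ for $m\le5$. Hence $K_1<0.202$.

For the 4D model three consequences stand out. 1) If an AT line exists, it lies entirely in $h<4$, which is half the range left open by the classical criteria. 2) Any transition at $h\ge1.1$ occurs below $T=1.9$, and hence below the measured zero field critical temperature. This supports the lowering of $T_c$ by the field which was inferred from the data in Ref. [5]. 3) For $4\le h\le8$ the spin-glass susceptibility is both finite and positive at zero temperature, a possibility discussed in Ref. [5]. Any maximum which it has at positive temperature in this range is smooth and cannot signal a transition.

These results have definite limits. At $h=0.4$, condition (B) proves paramagnetism for $T\ge2.43$. This does not reach the numerical estimate $T\simeq1.5$ of Ref. [5], and we do not decide whether an AT line exists in weak fields. The constants in the theorem are far from optimal. We prove smoothness and not analyticity, and we make no claim about boundary conditions chosen as a function of the couplings.

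The value $h=4$ is the exact threshold of the criterion $\mu K_p<1$ as $T\to0$. For $h<4$, take $F=J_1$ and let $u$ be $\sum_iJ_i$ truncated at $\pm\min(h,3)$. Then $w(h+u)\to1$ on at least 29 vertices, so that $\liminf K_p\ge29/128$, well above $1/\mu\simeq0.15$. To reach lower fields one will need more information on the cavity field than its oddness and its bounded increments, for instance the effect of the short loops of the lattice.

**References**

[1] K. Binder and A. P. Young, Rev. Mod. Phys. **58**, 801 (1986).

[2] J. R. L. de Almeida and D. J. Thouless, J. Phys. A **11**, 983 (1978).

[3] F. L. Toninelli, Europhys. Lett. **60**, 764 (2002); P. Lopatto, arXiv:2604.11921.

[4] W. L. McMillan, J. Phys. C **17**, 3179 (1984); D. S. Fisher and D. A. Huse, Phys. Rev. Lett. **56**, 1601 (1986).

[5] M. Picco and F. Ritort, arXiv:cond-mat/9702041.

[6] R. A. Baños *et al.*, Proc. Natl. Acad. Sci. USA **109**, 6452 (2012), arXiv:1202.5593.

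[7] R. L. Dobrushin, Theory Probab. Appl. **13**, 197 (1968); Funct. Anal. Appl. **2**, 302 (1968).

[8] J. van den Berg and C. Maes, Ann. Probab. **22**, 749 (1994); C. M. Newman, *Topics in Disordered Systems* (Birkhäuser, 1997).

[9] J. Fröhlich and J. Z. Imbrie, Commun. Math. Phys. **96**, 145 (1984); H. von Dreifus, A. Klein and J. F. Perez, Commun. Math. Phys. **170**, 21 (1995).

[10] S. Franz, G. Parisi and F. Ricci-Tersenghi, arXiv:2612.47081.

[11] P. M. Aronow, P. Lopatto, E. Marinari and G. Parisi, arXiv:2612.47098.

[12] M. E. Fisher, Phys. Rev. **162**, 480 (1967).

[13] D. Weitz, Proc. 38th ACM STOC, 140 (2006); A. Sinclair, P. Srivastava and Y. Yin, Proc. 54th IEEE FOCS, 300 (2013).

[14] J. Noonan, J. Stat. Phys. **91**, 871 (1998); A. Pönitz and P. Tittmann, Electron. J. Combin. **7**, R21 (2000).

[15] D. J. Kleitman, J. Combin. Theory **1**, 209 (1966).

[16] L. H. Harper, J. Combin. Theory **1**, 385 (1966).

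[17] L. H. Harper, J. Soc. Indust. Appl. Math. **12**, 131 (1964); A. J. Bernstein, SIAM J. Appl. Math. **15**, 1485 (1967); S. Hart, Discrete Math. **14**, 157 (1976).
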